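\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\LP}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\phi_{\mathrm{poly}}}

\title{\textbf{A short proof of the subcritical limit\\ of a 1D KPZ growth surface}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Luo, Wu and Zong proved that the Adhikari--Chatterjee growth surface with noise of size $N^{-1/4-\eps}$ rescales to the additive stochastic heat equation, provided that the noise has eight moments and the driving function has $4/\eps$ derivatives. We give a short, self-contained proof that uses no diagrams and needs only four derivatives, for every $\eps>0$. A maximum principle bounds the distance from the surface to a directed polymer by a last passage time. A self-normalized martingale inequality reduces this to the last passage time of the fourth powers of the noise, which is controlled by a union bound.
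\end{abstract}

\section{Introduction}

\subsection{Models and main results}

Write $\Z_+=\{1,2,\dots\}$ and $\Z_{\ge0}=\Z_+\cup\{0\}$. The following model is due to Adhikari and Chatterjee \cite{AC}. Its data are a Borel function $\phi:\R\to\R$, called the driving function, and independent random variables $\omega(t,x)$ indexed by $\Z_+\times\Z$. We fix $\eps>0$, which is the subcritical regime.

\begin{definition}
The height function $f_N:\Z_{\ge0}\times\Z\to\R$ starts from $f_N(0,\cdot)=0$ and evolves by
\begin{equation}\label{E.model}
\begin{aligned}
f_N(t,x)={}&\frac{f_N(t-1,x-1)+f_N(t-1,x+1)}2\\
&+\phi\bigl(f_N(t-1,x-1)-f_N(t-1,x+1)\bigr)+N^{-\frac14-\eps}\omega(t,x).
\end{aligned}
\end{equation}
\end{definition}

The hypotheses are those of Liu, Luo, Wu and Zong \cite{LLWZ}, with parameters $M$ and $\alpha$.
\begin{itemize}
\item \textbf{\emph{Distributions.}} The law of $\omega(t,x)$ may depend on $t$ but not on $x$. Its first three moments are $0,\mu_2,\mu_3$ for every $t$.
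\item \textbf{\emph{Finite moments.}} $\sup_t\E|\omega(t,0)|^M<\infty$.
\item \textbf{\emph{Regularity.}} $\phi$ is even and of class $C^\alpha$ near the origin, with $\phi(0)=0$. We put $\beta=4\phi''(0)$, which may be zero.
\end{itemize}

Call a site $(t,x)\in\Z_{\ge0}\times\Z$ \emph{even} if $t+x$ is even. When $(Nt,\sqrt Nx)$ is an even site, set
\begin{equation}\label{E.F}
F_N(t,x)=N^\eps f_N(Nt,\sqrt Nx)-\frac\beta2\mu_2N^{\frac12-\eps}t-\frac{\beta^2}6\mu_3N^{\frac14-2\eps}t .
\end{equation}
Joining each even site $(t,x)$ to $(t,x+2)$ and to $(t+1,x\pm1)$ triangulates the half-plane. We extend $F_N$ affinely to each rescaled triangle (see Remark \ref{R.parity}). The space $C([0,\infty)\times\R)$ carries the locally uniform topology.

\begin{theorem}\label{T.main}
Let $\eps>0$, $M\ge8$ and $\alpha\ge4$. Then $F_N$ converges in law in $C([0,\infty)\times\R)$ to the solution of the additive stochastic heat equation
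\begin{equation}\label{E.SHE}
\partial_tf=\tfrac12\partial_x^2f+\sqrt{2\mu_2}\,\xi,\qquad f(0,\cdot)=0,
\end{equation}
driven by a standard space-time white noise $\xi$.
\end{theorem}

For $\eps\in(0,1)$, the main theorem of \cite{LLWZ} (Theorem 1.3 there) is this statement for $M\ge8$ and $\alpha\ge4/\eps$. Their Theorem 1.4 is the statement for $M\ge20/\eps$ and $\alpha\ge4$. Theorem \ref{T.main} contains both. We deduce it from a quantitative linearization, valid at sites of either parity. Let $p(t,x)$ be the transition probability of the simple random walk, and put
\[
\sigma=N^{-\frac14-\eps},\qquad \lambda=\frac\beta2\mu_2\sigma^2+\frac{\beta^2}6\mu_3\sigma^3,\qquad
X(t,x)=\sum_{s=1}^t\sum_{x'\in\Z}p(t-s,x-x')\,\omega(s,x').
\]

\begin{theorem}\label{T.linearization}
Under the hypotheses of Theorem \ref{T.main}, for every $a\in\Z_+$ there is a constant $C$ such that, with probability tending to one,
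\[
\max_{t+|x|\le aN}\bigl|f_N(t,x)-\lambda t-\sigma X(t,x)\bigr|\le CN^{-2\eps}\log^4N .
\]
\end{theorem}

\begin{remark}\label{R.parity}
The statement in \cite{LLWZ} refers to \cite{AC} for the interpolation and does not mention parity. It has to be read within one parity class. Indeed, \eqref{E.model} never couples even and odd sites, and the odd part of $f_N$ is a shifted independent copy of the even part. If $\mu_2>0$, the rescaled heights at $(N,0)$ and $(N,1)$ therefore tend to two independent nondegenerate Gaussians, so an interpolation through all sites cannot be tight. The two classes, interpolated separately, converge jointly to two independent solutions of \eqref{E.SHE}. Within a class the scheme is immaterial: by tightness of $F_N$, any continuous interpolation by convex combinations of values at bounded lattice distance has the same limit.
\end{remark}

\subsection{Background and related results}

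The recursion \eqref{E.model} is a lattice analogue of the Kardar--Parisi--Zhang equation \cite{KPZ} with a general nonlinearity, in the spirit of the continuum models of Hairer and Quastel \cite{HQ}. For
\begin{equation}\label{E.poly}
\phi(u)=\poly(u):=\beta^{-1}\log\cosh(\beta u/2),
\end{equation}
the height is the free energy of a directed polymer. Alberts, Khanin and Quastel \cite{AKQ} found the scaling limit of the polymer at the critical value $\eps=0$. Dey and Zygouras \cite{DZ} treated polymers with finitely many moments, including their Gaussian fluctuations below the critical scale. Adhikari and Chatterjee \cite{AC} handled a general $\phi\in C^6$ at $\eps=0$ by comparison with the polymer, assuming exponential moments.

The subcritical theorem with eight moments is due to Liu, Luo, Wu and Zong \cite{LLWZ}, and theirs is the only earlier proof we know. They avoid the polymer and expand $f_N$ into about $4/\eps$ renormalization terms. High moments of these terms are written as sums over trees with glued leaves, and the sums are estimated by a three-stage combinatorial reduction. We neither use nor reprove those moment bounds.

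We return to the approach of \cite{AC}, from which we take two ideas: the choice of a polymer that matches $\phi$ to third order, and the propagation of errors by convex combinations. The second is also used in \cite{LLWZ}. Polymer weights of the linear form $1+\beta\zeta$ appear in \cite{AKQ}.

Our two probabilistic tools are also known, and we include their short proofs. Lemma \ref{L.self} combines a supermartingale of Bercu and Touati \cite[Lemma B.1]{BT} with the Gaussian mixture argument of de la Pe\~na, Klass and Lai \cite[Theorem 2.1]{dlPKL}. Proposition \ref{P.LPP} is a crude form of the bounds on last passage times in \cite{CGGK,Martin}; see \cite{HM} for heavier tails and \cite{BSV} for the sharp criterion for linear growth. We prove it by a first moment count of the kind used in \cite{Ham}. What is new here is the way these tools are combined, by measuring every error through its largest sum along a directed path.

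\subsection{Proof strategy}

Since $\phi(u)-\poly(u)=O(u^4)$, the polymer free energy solves \eqref{E.model} up to a residual of the order of the fourth power of its gradient. One should think of this residual as $\sigma^4(1+|\omega|)^4$. With only eight moments, the largest value of $\omega^4$ among $N$ sites can be close to $N^{1/2}$. Adding up the worst residual at each time then gives about $N^{1/2-4\eps}$, which is useless for small $\eps$.

However, errors propagate by convex combinations of two neighbors, so they accumulate only along directed paths. The weights $(1+|\omega|)^4$ have a second moment exactly when $\omega$ has an eighth. A second moment is enough to ensure that no path of length $O(N)$ collects more than $N$, up to logarithms. The accumulated error is thus about $\sigma^4N=N^{-4\eps}$, far below the scale $N^{-\eps}$ of the fluctuations.

It remains to compare the polymer's gradient with the noise. The gradient of the partition function is a sum of martingale differences, weighted by a square-summable kernel. Self-normalization bounds its fourth power, at all sites at once, by a local average of $\sigma^4(1+|\omega|)^4$ times a logarithmic factor. Local averaging does not increase last passage times, because a translate of a path is a path. The same martingale bound shows that the polymer is close to its linear part.

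\subsection{Structure of the paper}

Section \ref{S.comparison} derives both theorems from three propositions. The last passage bound is proved in Section \ref{S.LPP} and the martingale bound in Section \ref{S.martingale}. The third proposition is the standard central limit theorem for the linear field $X$. Its proof is in Appendix \ref{S.linear}, after two random walk estimates in Appendix \ref{S.kernel}.

\subsection{Notations}

\paragraph{Geometry} Fix $a\in\Z_+$, let $n=aN$, and let
\[
\T=\{(t,x)\in\Z_+\times\Z:\ t+|x|\le n\}.
\]
This triangle has $n^2$ sites. If $(t,x)\in\T$, then $(t-1,x\pm1)$ lie in $\T$ or at time $0$. A \emph{path} is a set $\gamma=\{(t,x_t):t\in\Z\}\subset\Z^2$ with $|x_{t+1}-x_t|=1$ for all $t$. The \emph{last passage time} of a function $v$ on $\T$ is
\[
\LP(v)=\max_\gamma\sum_{z\in\gamma\cap\T}|v(z)| .
\]
It is subadditive in $v$, and $\max_\T|v|\le\LP(v)$.

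\paragraph{Conventions} We always take $N$ large. Both $A\lesssim B$ and $A=O(B)$ mean $|A|\le CB$ for a deterministic constant $C$, which may depend on $a$, $\eps$, $\phi$ and the laws of the noise, but not on $N$ or on the site. A bound holds \emph{with high probability} (w.h.p.) if the probability that it holds at all sites of $\T$ simultaneously tends to one. We set
\[
w=(1+|\omega|)\mathbf 1_\T,\qquad \rho=N^{-\eps}\log^2N ,
\]
so that $\sigma\le\rho\to0$ and $\sigma^4N\log^5N=o(\rho^4)$.

\paragraph{Operators} As in \cite{LLWZ}, let
\[
\A v(t,x)=\frac{v(t-1,x-1)+v(t-1,x+1)}2,\qquad \nabla v(t,x)=v(t-1,x-1)-v(t-1,x+1).
\]
Functions are extended by zero to $\Z^2$, powers are pointwise, and $*$ is convolution on $\Z^2$. Put $q=\nabla p$. The solution of $Y=\A Y+v$ for $t\ge1$ with $Y(0,\cdot)=0$ is $Y=p*v$, and then $\nabla Y=q*v$. On $\T$, both convolutions involve only the values of $v$ on $\T$. Note that $X=p*\omega$.

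\section{Renormalization and comparison}\label{S.comparison}

\subsection{Definition of the polymer approximation}

The renormalized height $h(t,x)=f_N(t,x)-\lambda t$ satisfies
\begin{equation}\label{E.h}
h=\A h+\phi(\nabla h)+y,\qquad y:=\sigma\omega-\lambda .
\end{equation}
Let $\ell(u)=\beta^{-1}\log(1+\beta u)$. If $\beta=0$, we interpret $\ell(u)$ as $u$ and $\poly$ as $0$. For $u,v$ near zero, exponentiating both sides shows that
\begin{equation}\label{E.identities}
\ell(u+v+\beta uv)=\ell(u)+\ell(v),\qquad
\ell\Bigl(\frac{u+v}2\Bigr)=\frac{\ell(u)+\ell(v)}2+\poly\bigl(\ell(u)-\ell(v)\bigr).
\end{equation}
Let $\theta(u)=u+\frac\beta2u^2+\frac{\beta^2}6u^3$, the cubic Taylor polynomial of the inverse function of $\ell$. Both $\phi$ and $\poly$ are even and $C^4$ near zero, so both equal $\beta u^2/8+O(u^4)$. Hence, near zero,
\begin{equation}\label{E.Taylor}
\ell(\theta(u))=u+O(u^4),\qquad \poly(u)-\phi(u)=O(u^4).
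\end{equation}

The constant $\lambda$ is the one that makes $\theta(y)$ almost centered. At every site,
\begin{equation}\label{E.c}
c:=\E\,\theta(y)=-\lambda+\frac\beta2(\mu_2\sigma^2+\lambda^2)+\frac{\beta^2}6(\mu_3\sigma^3-3\mu_2\sigma^2\lambda-\lambda^3)=O(\sigma^4).
\end{equation}
The variables $\zeta=\theta(y)-c$ are independent and centered. Since $\lambda=O(\sigma^2)$, on $\T$ we have
\begin{equation}\label{E.zeta}
|y|\lesssim\sigma w,\qquad |\zeta-\sigma\omega|\lesssim\sigma^2w^2+\sigma^3w^3 .
\end{equation}

\begin{definition}
Let $\chi(u)=u\mathbf 1_{\{|u|\le\rho\}}$. Starting from $Y(0,\cdot)=0$, define $Y$ and $D$ on $\T$ recursively in time by
\begin{equation}\label{E.Y}
Y=\A Y+D,\qquad D=\bigl(1+\beta\chi(\A Y)\bigr)\zeta .
\end{equation}
\end{definition}

Without the cutoff $\chi$, the field $1+\beta Y$ would be the partition function of a polymer with weights $1+\beta\zeta$. We shall see that w.h.p.\ the cutoff never acts.

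\subsection{Proof of Theorems \ref{T.main} and \ref{T.linearization}}

We first state the three propositions. The eighth moment enters Theorem \ref{T.linearization} only through the first one.

\begin{proposition}[\textbf{Last passage bound}]\label{P.LPP}
W.h.p., $\LP(w^4)\lesssim N\log^2N$.
\end{proposition}

Order $\T$ lexicographically, time first, and let $\F_{<z}$ be generated by the noise at the sites of $\T$ preceding $z$. Call a random field $d=d_N$ on $\T$ \emph{admissible} if each $d(z)$ is a function of the noise at $z$ and at the preceding sites, and
\[
\E[d(z)\mid\F_{<z}]=0,\qquad \E[d(z)^2\mid\F_{<z}]\lesssim1,\qquad\text{and w.h.p.}\quad |d|\lesssim w .
\]

\begin{proposition}[\textbf{Martingale bound}]\label{P.martingale}
If $d$ is admissible, then w.h.p.
\[
\max_\T\,(p*d)^4+\LP\bigl((q*d)^4\bigr)\lesssim N\log^5N .
\]
\end{proposition}

Let $\bar X$ be the piecewise affine interpolation of $X$ from the even sites, and let $X_N(t,x)=N^{-1/4}\bar X(Nt,\sqrt Nx)$.

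\begin{proposition}[\textbf{Linear limit}]\label{P.linear}
$X_N$ converges in law in $C([0,\infty)\times\R)$ to the solution of \eqref{E.SHE}.
\end{proposition}

The comparison step is deterministic. Since $\phi'(0)=0$, we can fix $\delta>0$ such that $\phi$ is $C^1$ with $|\phi'|\le1/2$ on $[-\delta,\delta]$.

\begin{lemma}[\textbf{Maximum principle}]\label{L.max}
Suppose that $g(0,\cdot)=0$ and $g=\A g+\phi(\nabla g)+y+r$ on $\T$, for some function $r$. If $\max_\T|\nabla g|+2\LP(r)\le\delta$, then $\max_\T|h-g|\le\LP(r)$.
\end{lemma}

\begin{proof}
Set $R(0,\cdot)=0$ and $R(t,x)=|r(t,x)|+\max_\pm R(t-1,x\pm1)$ on $\T$. Each value of $R$ is a sum of $|r|$ along part of a path, so $R\le\LP(r)$. We show by induction on $t$ that $\Delta=h-g$ satisfies $|\Delta|\le R$. This is clear at time $0$.

Let $(t,x)\in\T$. By the induction hypothesis $|\nabla\Delta(t,x)|\le2\LP(r)$, so $\nabla g(t,x)$ and $\nabla h(t,x)$ both lie in $[-\delta,\delta]$. By \eqref{E.h} and the mean value theorem, there is $B\in[-\frac12,\frac12]$ with
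\[
\Delta(t,x)=\bigl(\tfrac12+B\bigr)\Delta(t-1,x-1)+\bigl(\tfrac12-B\bigr)\Delta(t-1,x+1)-r(t,x).
\]
The two coefficients are nonnegative and sum to one, so $|\Delta(t,x)|\le R(t,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.linearization}]
\textbf{Step 1: bounds on $Y$.} By Proposition \ref{P.LPP}, w.h.p.
\begin{equation}\label{E.good1}
\LP(\sigma^4w^4)\le\rho^4,\qquad\text{and in particular}\qquad \sigma w\le\rho .
\end{equation}
By \eqref{E.zeta}, $\E(\zeta-\sigma\omega)^2\lesssim\sigma^4\le\sigma^2\rho^2$, and $|\zeta-\sigma\omega|\lesssim\sigma\rho w$ on the event \eqref{E.good1}. So $(\zeta-\sigma\omega)/(\sigma\rho)$ is admissible, and so is $\omega$. Admissibility is preserved by sums and by multiplication by uniformly bounded $\F_{<z}$-measurable factors, such as $\chi(\A Y(z))/\rho$. Therefore the fields
\[
\frac\zeta\sigma,\qquad \frac D\sigma,\qquad\text{and}\qquad
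\frac{D-\sigma\omega}{\sigma\rho}=\frac{\zeta-\sigma\omega}{\sigma\rho}+\beta\,\frac{\chi(\A Y)}\rho\,\frac\zeta\sigma
\]
are admissible. Apply Proposition \ref{P.martingale} to the last two. Since $Y=p*D$, $\nabla Y=q*D$ and $Y-\sigma X=p*(D-\sigma\omega)$ on $\T$, and $\sigma^4N\log^5N=o(\rho^4)$, we obtain w.h.p.
\begin{equation}\label{E.good2}
|Y|\le\rho,\qquad \LP\bigl((\nabla Y)^4\bigr)\le\rho^4,\qquad |Y-\sigma X|\le\rho^2 .
\end{equation}

\textbf{Step 2: comparison.} Assume \eqref{E.good1} and \eqref{E.good2}. Then $y$ and $\zeta$ are $O(\rho)$ on $\T$. Also $|\A Y|\le\rho$, so \eqref{E.Y} reads $Y=\A Y+\zeta+\beta\zeta\A Y$. By \eqref{E.identities}, the function $g=\ell(Y)$ satisfies
\[
g=\ell(\A Y)+\ell(\zeta)=\A g+\poly(\nabla g)+\ell(\zeta).
\]
This is the equation of Lemma \ref{L.max} with
\[
r=(\poly-\phi)(\nabla g)+\ell(\theta(y)-c)-y .
\]
As $\ell$ is Lipschitz near zero, $|\nabla g|\lesssim|\nabla Y|\le\rho$, and \eqref{E.Taylor}--\eqref{E.zeta} give
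\[
|r|\lesssim(\nabla g)^4+y^4+|c|\lesssim(\nabla Y)^4+\sigma^4w^4 .
\]
Hence $\LP(r)\lesssim\rho^4$, and Lemma \ref{L.max} applies for large $N$. Since $\ell(u)=u+O(u^2)$, we conclude that on $\T$
\[
|h-\sigma X|\le|h-g|+|\ell(Y)-Y|+|Y-\sigma X|\lesssim\rho^2=N^{-2\eps}\log^4N . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.main}]
The field $F_N-X_N$ is the rescaled interpolation of $N^\eps(h-\sigma X)$. Given a compact set, apply Theorem \ref{T.linearization} with $a$ large enough. With probability tending to one, $|F_N-X_N|\lesssim N^{-\eps}\log^4N$ on that set. The theorem now follows from Proposition \ref{P.linear}.
\end{proof}

\section{The last passage bound}\label{S.LPP}

\begin{proof}[Proof of Proposition \ref{P.LPP}]
Call a subset of $\T$ a \emph{chain} if it lies on a path. Both $t$ and $2t+x$ increase strictly along a path, so a chain is determined by its set of values of $t$ and its set of values of $2t+x$. On $\T$ these values lie in $(0,n]$ and $(-n,2n]$ respectively. For $1\le k\le n$, the number of chains with $k$ sites is therefore at most
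\[
\binom nk\binom{3n}k\le\Bigl(\frac{3e^2n^2}{k^2}\Bigr)^k .
\]
Let $K=\sup_t\E(1+|\omega(t,0)|)^8$. By Markov's inequality,
\[
\PP\Bigl(w(z)^4>\frac nk\log N\Bigr)\le\frac{Kk^2}{n^2\log^2N}.
\]
Consider the event that, for some $k$, there is a chain of $k$ sites at all of which $w^4>(n/k)\log N$. By independence, its probability is at most $\sum_{k\ge1}(3e^2K/\log^2N)^k=o(1)$. Outside this event, the $k$th largest value of $w^4$ on any path is at most $(n/k)\log N$, for every $k\le n$. Summing over $k$ gives $\LP(w^4)\le n(1+\log n)\log N$.
\end{proof}

\section{The martingale bound}\label{S.martingale}

\subsection{Self-normalization}

\begin{lemma}[{\cite{BT,dlPKL}}]\label{L.self}
Let $S=\sum_i\eta_i$ be a finite sum of square-integrable martingale differences for a filtration $(\F_i)$, and let $V=\sum_i\bigl(\eta_i^2+\E[\eta_i^2\mid\F_{i-1}]\bigr)$. Then for every $s>0$,
\[
\PP\bigl(S^2>4s(V+\E V)\bigr)\le2e^{-s}.
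\]
\end{lemma}

\begin{proof}
For all real $u$ we have $e^{u-u^2/2}\le1+u+u^2/2$. Indeed, $\log(1+u+u^2/2)-u+u^2/2$ vanishes at $0$, and its derivative $u(2+u+u^2)/(2+2u+u^2)$ has the sign of $u$. So for $\tau\in\R$,
\[
\E\bigl[e^{\tau\eta_i-\tau^2\eta_i^2/2}\mid\F_{i-1}\bigr]\le1+\tfrac{\tau^2}2\E[\eta_i^2\mid\F_{i-1}]\le\exp\bigl(\tfrac{\tau^2}2\E[\eta_i^2\mid\F_{i-1}]\bigr),
\]
and successive conditioning gives $\E e^{\tau S-\tau^2V/2}\le1$. We may assume that $b=\E V>0$, since otherwise $S=0$. Integrating over $\tau$ against the centered Gaussian law of variance $1/b$ yields
\[
\E\Bigl[(1+V/b)^{-1/2}\exp\frac{S^2}{2(V+b)}\Bigr]\le1 .
\]
By the Cauchy--Schwarz inequality, $\E\exp\frac{S^2}{4(V+b)}\le\bigl(\E\sqrt{1+V/b}\,\bigr)^{1/2}\le2$. Markov's inequality finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{P.martingale}}

\begin{proof}
Fix $z\in\T$ and $\kappa\in\{p,q\}$. In the lexicographic order, $(\kappa*d)(z)=\sum_{z'\in\T}\kappa(z-z')d(z')$ is a sum of martingale differences. Since $w\ge1$ on $\T$, the corresponding $V$ satisfies $V+\E V\lesssim(\kappa^2*w^2)(z)$ on the event $|d|\lesssim w$. Apply Lemma \ref{L.self} with $s=3\log N$ and take a union bound over the $2n^2$ pairs $(z,\kappa)$. We find that w.h.p.
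\begin{equation}\label{E.domination}
(\kappa*d)^4\lesssim(\kappa^2*w^2)^2\log^2N,\qquad \kappa\in\{p,q\}.
\end{equation}
It remains to bound the right side by $\LP(w^4)$, which is a deterministic matter.

\textbf{Case 1: $\kappa=p$.} For $z\in\T$, the number $(p*w^4)(z)$ is the mean of the sum of $w^4$ along a simple random walk run backwards from $z$. It is therefore at most $\LP(w^4)$. By the Cauchy--Schwarz inequality and \eqref{E.sup}, on $\T$,
\[
(p^2*w^2)^2\le\Bigl(\sum_{0\le t<n}\sum_xp(t,x)^3\Bigr)\,(p*w^4)\lesssim\LP(w^4)\log N .
\]

\textbf{Case 2: $\kappa=q$.} By Lemma \ref{L.kernel}, $Q=\sum_zq(z)^2$ is finite, and the Cauchy--Schwarz inequality gives $(q^2*w^2)^2\le Q\,(q^2*w^4)$. Every translate of a path $\gamma$ is a path, and $w$ vanishes outside $\T$, so
\[
\sum_{z\in\gamma}(q^2*w^2)(z)^2\le Q\sum_{z'\in\Z^2}q(z')^2\sum_{z\in\gamma-z'}w(z)^4\le Q^2\LP(w^4).
\]

Insert these two bounds in \eqref{E.domination} and apply Proposition \ref{P.LPP}.
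\end{proof}

\section*{Statement on the use of AI}

The argument and the text of this paper were produced by an AI system.

\appendix

\section{Random walk estimates}\label{S.kernel}

The contents of both appendices are standard and are included for completeness. Stirling's formula gives
\begin{equation}\label{E.sup}
\max_xp(t,x)\lesssim(1+t)^{-1/2},\qquad t\ge0 .
\end{equation}

\begin{lemma}\label{L.kernel}
If $k\ge0$ and $m$ are integers with $k+m$ even, then
\[
\sum_{(t,x)\in\Z^2}\bigl(p(t+k,x+m)-p(t,x)\bigr)^2\lesssim\sqrt k+|m| .
\]
In particular, the case $(k,m)=(0,2)$ shows that $\sum_zq(z)^2<\infty$.
\end{lemma}

\begin{proof}
By \eqref{E.sup}, the terms with $t<0$ contribute $\sum_{0\le s<k}\sum_xp(s,x)^2\lesssim\sqrt k$. The Fourier transform of $p(t,\cdot)$ is $\cos^tu$. By Parseval's identity and a geometric sum, the terms with $t\ge0$ contribute
\[
\frac1{2\pi}\int_{-\pi}^{\pi}\frac{|1-e^{imu}\cos^ku|^2}{\sin^2u}\,du .
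\]
The integrand has period $\pi$ because $k+m$ is even. Put $b=\sqrt k+|m|$. For $|u|\le\pi/2$,
\[
|1-e^{imu}\cos^ku|\le|mu|+\min(1,ku^2)\le b|u| ,
\]
and the left side is also at most $2$. So the integral is $\lesssim\int_\R\min(b^2,u^{-2})\,du=4b$.
\end{proof}

\section{Proof of Proposition \ref{P.linear}}\label{S.linear}

\begin{proof}
\textbf{Tightness.} For finitely many deterministic coefficients $a_z$ we have $\E(\sum a_z\omega(z))^8\lesssim(\sum a_z^2)^4$. To see this, expand the power, discard the terms in which some site appears exactly once, and use $\sum|a_z|^j\le(\sum a_z^2)^{j/2}$ for $j\ge2$. With Lemma \ref{L.kernel}, this gives
\begin{equation}\label{E.increment}
\|\bar X(t,x)-\bar X(t',x')\|_{L^8}\lesssim|t-t'|^{1/4}+|x-x'|^{1/2}
\end{equation}
for even sites. In particular, the slope of $\bar X$ on each triangle is $O(1)$ in $L^8$, which proves \eqref{E.increment} for any two points at distance at most one. For points further apart, move each to a vertex of its triangle, at a cost $O(1)$. So \eqref{E.increment} holds everywhere, and by scaling it holds for $X_N$ with the same constant.

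Now use Kolmogorov's chaining argument on the grids $4^{-j}\Z\times2^{-j}\Z$, inside a fixed rectangle with integer corners. The $j$th grid has $O(8^j)$ pairs of neighbors. The largest increment $I_j$ of $X_N$ over these pairs thus satisfies $\|I_j\|_{L^8}\lesssim8^{j/8}2^{-j/2}=2^{-j/8}$. Any increment with $|t-t'|\le4^{-j}$ and $|x-x'|\le2^{-j}$ is $\lesssim\sum_{i\ge j}I_i$, and this sum is $O(2^{-j/8})$ in $L^8$, uniformly in $N$. Since $X_N(0,\cdot)=0$, the sequence is tight.

\textbf{Finite-dimensional distributions.} Let $\mathsf p(t,x)=(2\pi t)^{-1/2}e^{-x^2/(2t)}$. The solution of \eqref{E.SHE} is the continuous centered Gaussian field with
\begin{equation}\label{E.cov}
\E[f(t,x)f(t',x')]=2\mu_2\int_0^{t\wedge t'}\mathsf p(t+t'-2s,x-x')\,ds .
\end{equation}
By \eqref{E.increment}, we may replace $X_N(t,x)$ by $N^{-1/4}X(t_N,x_N)$, where $(t_N,x_N)$ is an even site nearest to $(Nt,\sqrt Nx)$. By the Chapman--Kolmogorov equation, two such variables have covariance
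\[
\mu_2N^{-1/2}\sum_{s=1}^{t_N\wedge t_N'}p(t_N+t_N'-2s,\,x_N-x_N').
\]
The two arguments of $p$ here have the same parity. For such arguments, the de Moivre--Laplace local limit theorem states that $p(k,m)=2\mathsf p(k,m)+o(k^{-1/2})$ as $k\to\infty$, uniformly in $m$. By \eqref{E.sup}, the terms whose first argument is at most $\eta N$ contribute $O(\sqrt\eta)$ in the limit, for any $\eta>0$. The other terms form a Riemann sum, so the covariance converges to \eqref{E.cov}.

Finally, a fixed linear combination of these variables has the form $\sum a_z\omega(z)$, with $\max|a_z|\lesssim N^{-1/4}$ and $\sum a_z^2\lesssim1$. Thus $\sum\E|a_z\omega(z)|^3\to0$, and Lyapunov's central limit theorem identifies the limit as the centered Gaussian law with the limiting variance.
\end{proof}

\end{document}
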